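\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[A product measure and Jones' square function]{A purely $1$-unrectifiable product measure with bounded density normalised Jones' square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
In 2016, H. Martikainen and T. Orponen showed that a probability measure on $[0,1]^{2}$ can have arbitrarily small density normalised Jones' square function on all of its support, and yet have zero $1$-dimensional lower density almost everywhere. We give a short proof of their theorem. The example is a product of two explicit measures on the line, and a single estimate handles the square function at all small scales.
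\end{abstract}

\maketitle

\section{Introduction}

One calls a Radon measure $\mu$ in the plane \emph{$1$-rectifiable} if countably many Lipschitz images of $\R$ cover $\mu$ almost all of $\R^{2}$, and \emph{purely $1$-unrectifiable} if every such image is $\mu$-null. Around 2000, P. Jones conjectured that rectifiability can be read off from suitably weighted sums of $\beta$-numbers. The sum studied by M. Badger and R. Schul in \cite{BS1,BS2} is the \emph{density normalised Jones' square function}
$$
J_{1}(z) := \sum_{\substack{Q \in \calD \\ \ell(Q) \leq 1}} \beta_{2,\mu}^{2}(3Q)\frac{\ell(Q)}{\mu(Q)} 1_{Q}(z).
$$
Here $\calD$ is the family of standard half-open dyadic squares, and the coefficients are the following $L^{2}$ versions of Jones' numbers \cite{Jo}, which go back to G. David and S. Semmes \cite{DS}.

\begin{definition}[$\beta$-numbers]\label{betas}
If $Q$ is a square and $\mu(Q) > 0$, then
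$$
\beta_{2,\mu}^{2}(Q) := \inf_{L} \frac{1}{\mu(Q)} \int_{Q} \left(\frac{d(w,L)}{\diam(Q)}\right)^{2} d\mu(w),
$$
with $L$ ranging over the lines in $\R^{2}$.
\end{definition}

Badger and Schul proved that $J_{1}$ is finite $\mu$ almost everywhere whenever $\mu$ is $1$-rectifiable \cite{BS1}, and that the converse holds for pointwise doubling measures \cite{BS2}. Martikainen and Orponen \cite{MO} then showed that the converse fails in general: a bound on $J_{1}$ does not prevent the lower density
$$
\Theta_{\ast}^{1}(\mu,z) := \liminf_{r \to 0} \frac{\mu(B(z,r))}{2r}
$$
from vanishing. The purpose of this note is to give a simpler proof of their main result, which reads as follows.

\begin{thm}[Martikainen--Orponen]\label{main}
For every $\epsilon > 0$, there is a Radon probability measure $\mu$ with $\spt \mu \subset [0,1]^{2}$ such that
\begin{itemize}
\item[(i)] $J_{1}(z) \leq \epsilon$ at every point $z \in \spt \mu$,
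\item[(ii)] $\Theta_{\ast}^{1}(\mu,z) = 0$ at $\mu$ almost every point $z$.
\end{itemize}
In particular, $\mu$ is purely $1$-unrectifiable.
\end{thm}

As in \cite{MO}, the last assertion comes from (ii) and \cite[Lemma 2.7]{BS1}, according to which the lower density of a $1$-rectifiable Radon measure is positive almost everywhere with respect to that measure. Indeed, the restriction of $\mu$ to a Lipschitz image of $\R$ is $1$-rectifiable and inherits (ii), so it must be zero. No other outside result is needed.

Let us recall some related work. For measures $\mu \ll \calH^{1}$, a differently normalised square function does characterise rectifiability, by results of Tolsa \cite{To} and Azzam--Tolsa \cite{AT}. For general Radon measures, Badger and Schul \cite{BS2} obtained a characterisation in terms of the lower density and a square function built from modified $\beta$-numbers. The paper \cite{MO} also contains two companion examples made of finitely many segments, one of them for a continuous version of $J_{1}$; we do not revisit these.

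We obtain Theorem \ref{main} by dilating one fixed measure.

\begin{thm}\label{product}
There are Radon probability measures $\nu$ and $\sigma$ on $[0,1]$ such that $\mu = \nu \times \sigma$ has the following properties:
\begin{itemize}
\item[(i)] For all $z \in \spt \mu$,
$$
\sum_{Q \in \calD} \beta_{2,\mu}^{2}(3Q)\frac{\ell(Q)}{\mu(Q)} 1_{Q}(z) \lesssim 1.
$$
\item[(ii)] $\Theta_{\ast}^{1}(\mu,z) = 0$ for $\mu$ almost every $z$.
\end{itemize}
\end{thm}

The geometric mechanism is that of Martikainen and Orponen. A heavy horizontal row has many light rows above it, at lacunary heights. The light rows destroy the lower density, but a dyadic square $Q$ cannot see two of them in $3Q$ without also seeing the heavy row, which keeps the $\beta$-number small. In \cite{MO}, such a configuration of segments is iterated, with parameters that depend on the segment being replaced, and the square function is estimated separately for several ranges of scales and positions of the point. What is new here is that the mechanism can be realised by a product measure. The horizontal factor then cancels from the $\beta$-numbers, and the vertical factor can be given by a rule that is the same at every scale. No inductive choice of parameters and no approximating measures remain.

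\subsection{Notation} Balls $B(z,r)$ are open, and $\ell(Q)$ is the side-length of a square $Q$. For a dyadic square or interval $Q$, the set $3Q$ is the concentric half-open square or interval of three times the size. We write $A \lesssim B$ if $A \leq CB$ with $C$ an absolute constant, and $A \sim B$ if also $B \lesssim A$. For $n \geq 1$, an \emph{interval of generation $n$} is an interval $[k4^{-n},(k + 1)4^{-n})$ with $k \in \mathbb{Z}$. Its four \emph{quarters}, counted from the left, are the intervals of generation $n + 1$ that it contains.

\section{Proof of Theorem \ref{product}}

We begin by describing the two factors.

\begin{definition}\label{measures}
Both $\nu$ and $\sigma$ give their whole mass $1$ to $[0,1/4)$. The mass of an interval $P$ of generation $n \geq 1$ is passed on to its quarters as follows.
\begin{itemize}
\item If $n + 1$ is a power of $3$, the first quarter receives all of $\nu(P)$. Otherwise, the four quarters share $\nu(P)$ equally.
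\item If $\sigma(P) = \frac{1}{n}$, the first quarter receives $\frac{1}{n + 1}$ and the second receives $\frac{1}{n(n + 1)}$. Otherwise, the first quarter receives all of $\sigma(P)$.
\end{itemize}
We set $\mu := \nu \times \sigma$.
\end{definition}

Formally, the rules tell us how to draw the base $4$ digits of a number at random, and $\nu,\sigma$ are the laws of the resulting numbers. In either case, the digit sequences all of whose initial strings have positive probability form a compact set. None of them ends in $333\ldots$, since for $\nu$ the digits in places $1,3,9,\ldots$ are $0$, and for $\sigma$ all digits are $0$ or $1$. So the numbers they represent form a compact set of full measure, and each of these numbers lies in the half-open intervals named by its digits. It follows that $\nu$ and $\sigma$ take the prescribed values, and that \emph{an interval of any generation which meets the support of one of them has positive mass for that measure}.

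There are $1 + \lfloor \log_{3} n \rfloor$ powers of $3$ in $\{1,\ldots,n\}$. Hence every interval $I$ of generation $n$ with $\nu(I) > 0$ satisfies
\begin{equation}\label{nu}
\nu(I) = 4^{-n} \cdot 4^{1 + \lfloor \log_{3} n \rfloor} \sim 4^{-n}n^{\alpha}, \qquad \alpha := \log_{3} 4.
\end{equation}
All we will use about the exponent is that $1 < \alpha < 2$.

By induction on $n$, each non-zero $\sigma$-mass in generation $n$ equals $1/k$ for some integer $k \geq n$. Thus $\sigma$ has no atoms. The next lemma says that, near an interval $P$, the measure $\sigma$ is concentrated at the left endpoint of $P$.

\begin{lemma}\label{concentration}
Let $P = [c,c + 4h)$ be an interval of generation $n$. Then $\sigma$ vanishes on $[c - 2h,c)$ and on $[c + 2h,c + 4h)$, and
$$
\int_{P} (t - c)^{2} \, d\sigma(t) \lesssim h^{2}\sigma(P)^{2}.
$$
\end{lemma}

\begin{proof}
The first claim holds because third and fourth quarters receive no $\sigma$-mass. For the second, let $A_{j} := [c,c + 4^{-j})$ for $j \geq n$. Either $\sigma(A_{j} \setminus A_{j + 1}) = 0$, or $\sigma(A_{j}) = \frac{1}{j}$ and $\sigma(A_{j} \setminus A_{j + 1}) = \frac{1}{j(j + 1)}$. In both cases $\sigma(A_{j} \setminus A_{j + 1}) \leq \sigma(A_{j})^{2} \leq \sigma(P)^{2}$, so the integral is at most $\sum_{j \geq n} 16^{-j}\sigma(P)^{2} \sim h^{2}\sigma(P)^{2}$.
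\end{proof}

For a point $z = (x,y) \in \spt \mu = \spt \nu \times \spt \sigma$, let $I_{n} \ni x$ and $P_{n} \ni y$ be the intervals of generation $n$. Then $\nu(I_{n}) > 0$ and $\sigma(P_{n}) > 0$ for all $n$. In particular, $P_{n + 1}$ is always the first or the second quarter of $P_{n}$. We call $n$ \emph{light} (for $y$) if it is the second quarter. Definition \ref{measures} gives
\begin{equation}\label{ratio}
\begin{cases}
\sigma(P_{n}) = \frac{1}{n} \ \text{ and } \ \sigma(P_{n + 1}) = \frac{1}{n(n + 1)}, & \text{if $n$ is light,} \\[3pt]
\sigma(P_{n + 1}) \geq \sigma(P_{n})/2, & \text{otherwise.}
\end{cases}
\end{equation}
Light generations are sparse: if $n < m$ are both light, then $\frac{1}{m} = \sigma(P_{m}) \leq \sigma(P_{n + 1}) = \frac{1}{n(n + 1)}$, so $m \geq 2n$. Since $\alpha > 1$, this yields
\begin{equation}\label{sparse}
\sum_{n \text{ light}} n^{1 - \alpha} \leq \sum_{k \geq 0} 2^{k(1 - \alpha)} \lesssim 1.
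\end{equation}

\begin{remark}
The rule for $\sigma$ is the classical greedy expansion $u = \sum_{k} 1/q_{k}$ of a number $u \in (0,1]$ into an infinite series of unit fractions, known as Sylvester's series (see \cite{ERS}). Namely, $\sigma$ is the image of Lebesgue measure under $\sum_{k} 1/q_{k} \mapsto \sum_{k} 4^{-q_{k}}$, and the sparseness above is the familiar growth of the denominators $q_{k}$. We will not use this description.
\end{remark}

\subsection{Vanishing of the lower density}
Let $z = (x,y) \in \spt \mu$. If only finitely many generations are light, then $y$ is the left endpoint of some $P_{n}$. There are countably many such $y$, and $\sigma$ has no atoms. So, for $\mu$ almost every $z$, infinitely many generations are light.

Let $n$ be light, and put $r := 4^{-n - 1}/2$. Write $P_{n + 1} = [c,c + 2r)$. Since $y \in [c,c + r)$, we have $(y - r,y + r) \subset [c - r,c + 2r)$, and by Lemma \ref{concentration} and \eqref{ratio} the $\sigma$-measure of this interval is $\sigma(P_{n + 1}) \leq n^{-2}$. The interval $(x - r,x + r)$ meets at most two intervals of generation $n + 1$, so its $\nu$-measure is $\lesssim rn^{\alpha}$ by \eqref{nu}. Therefore
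$$
\frac{\mu(B(z,r))}{2r} \lesssim n^{\alpha - 2}.
$$
As $\alpha < 2$, letting $n \to \infty$ along the light generations proves (ii).

\subsection{Bounding Jones' square function}
Fix any $z = (x,y) \in \spt \mu$, and let $Q = U \times V$ be a dyadic square containing $z$ with $\ell(Q) < 1/4$. There is a unique $n \geq 1$ with $\ell(Q) \in \{h,2h\}$, where $h := 4^{-n - 1}$. Write $P_{n} = [c,c + 4h)$. Since $y \in [c,c + 2h)$, the interval $V$ is $[c,c + 2h)$ or one of its two halves. Whichever it is,
$$
[c,c + 2h) \subset 3V \subset [c - 2h,c + 4h),
$$
so $\sigma|_{3V} = \sigma|_{P_{n}}$ by Lemma \ref{concentration}. We test the $\beta$-number with the line $\R \times \{c\}$. The factor $\nu(3U)$ cancels, and the same lemma gives
$$
\beta_{2,\mu}^{2}(3Q) \leq \frac{1}{\nu(3U)\sigma(P_{n})} \cdot \nu(3U) \int_{P_{n}} \frac{(t - c)^{2}}{h^{2}} \, d\sigma(t) \lesssim \sigma(P_{n}).
$$
On the other hand, $Q \supset I_{n + 1} \times P_{n + 1}$, so $\mu(Q) \gtrsim \ell(Q)n^{\alpha}\sigma(P_{n + 1})$ by \eqref{nu}. Combining the two bounds with \eqref{ratio}, we get
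$$
\beta_{2,\mu}^{2}(3Q)\frac{\ell(Q)}{\mu(Q)} \lesssim n^{-\alpha}\frac{\sigma(P_{n})}{\sigma(P_{n + 1})} \lesssim
\begin{cases}
n^{1 - \alpha}, & \text{if $n$ is light,} \\
n^{-\alpha}, & \text{otherwise.}
\end{cases}
$$
Each $n$ corresponds to two squares $Q \ni z$. Hence, by $\alpha > 1$ and \eqref{sparse},
$$
\sum_{\ell(Q) < 1/4} \beta_{2,\mu}^{2}(3Q)\frac{\ell(Q)}{\mu(Q)} 1_{Q}(z) \lesssim \sum_{n \geq 1} n^{-\alpha} + \sum_{n \text{ light}} n^{1 - \alpha} \lesssim 1.
$$

Finally, a dyadic square $Q \ni z$ with $\ell(Q) \geq 1/4$ contains $[0,1/4)^{2} \supset \spt \mu$. Thus $\mu(Q) = 1$, and the line $\R \times \{0\}$ shows that $\beta_{2,\mu}^{2}(3Q) \leq \ell(Q)^{-2}$. These squares contribute at most $\sum_{j \geq -2} 2^{-j} = 8$ to the sum. This proves (i), and with it Theorem \ref{product}. \qed

\section{Proof of Theorem \ref{main}}

Let $\mu$ be the measure of Theorem \ref{product}, and let $C$ be the constant implicit in part (i) of that theorem. Choose $\lambda = 2^{-k} \leq 1$ with $C\lambda \leq \epsilon$, and let $\mu_{\lambda}$ be the image of $\mu$ under $z \mapsto \lambda z$. This is a Radon probability measure supported in $[0,1]^{2}$. The dilation permutes $\calD$, preserves masses and $\beta$-numbers, and multiplies side-lengths by $\lambda$. So the square function $J_{1}$ of $\mu_{\lambda}$ is at most $C\lambda \leq \epsilon$ everywhere on $\spt \mu_{\lambda}$. Moreover, $\Theta_{\ast}^{1}(\mu_{\lambda},\lambda z) = \lambda^{-1}\Theta_{\ast}^{1}(\mu,z) = 0$ for $\mu$ almost every $z$. Hence $\mu_{\lambda}$ has the required properties. \qed

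\end{document}
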